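# Maximal rank automorphisms of free groups are Dehn twists: a pigeonhole proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martino proved that an outer automorphism of a free group whose fixed subgroups have the largest possible total rank is a Dehn twist. We give a short proof without train tracks, ℝ-trees or JSJ decompositions. The main step is a pigeonhole argument in the Cayley tree. The Bestvina–Handel inequality is not assumed; it is proved along the way.

## 1. Introduction

Let $F$ be a free group of finite rank $n$. For a free group $H$ put $\bar r(H)=\max(0,\operatorname{rk}H-1)$. Two automorphisms in an outer class $\Phi\in\operatorname{Out}(F)$ are *similar* if they are conjugate by an inner automorphism. The *rank* of $\Phi$ is
$$r(\Phi)=1+\sum_\phi \bar r(\operatorname{Fix}\phi),$$
where $\phi$ runs over representatives of the similarity classes in $\Phi$.

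Let $\mathcal G$ be a finite connected graph of groups, and let $i_e$ be the injection of the edge group $\mathcal G_e=\mathcal G_{\bar e}$ into the group at the terminal vertex of $e$. The *path group* is generated by the vertex groups and letters $x_e$, subject to $x_{\bar e}=x_e^{-1}$ and $x_e\,i_e(a)\,x_e^{-1}=i_{\bar e}(a)$. The loops at a vertex $v$ form its subgroup $\pi_1(\mathcal G,v)$.

Given central elements $z_e\in\mathcal G_e$ with $z_{\bar e}=z_e^{-1}$, the associated *Dehn twist* is the automorphism of the path group that fixes the vertex groups pointwise and sends $x_e$ to $x_e\,i_e(z_e)$. It *represents* $\Phi$ if some isomorphism $\pi_1(\mathcal G,v)\cong F$ turns its restriction into an element of $\Phi$.

**Theorem.** *Let $n\ge2$ and $\Phi\in\operatorname{Out}(F)$. Then $r(\Phi)\le n$. If $r(\Phi)=n$, then $\Phi$ is represented by a Dehn twist. One can take the edge groups to be infinite cyclic and the vertex groups to be the nonabelian groups $\operatorname{Fix}\phi$, one for each such similarity class in $\Phi$.*

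### Previous work

The inequality is due to Bestvina and Handel [BH], who proved it with relative train tracks. Later proofs of their bound on fixed subgroups use ℝ-trees [GLL] or JSJ decompositions [GL]. Collins and Turner [CT] described the automorphisms with $\operatorname{rk}\operatorname{Fix}\phi=n$. Cohen and Lustig [CL] showed that these are Dehn twists, and that every Dehn twist has $r(\Phi)=n$.

The equality case of the Theorem is the main theorem of Martino [M], and I know of no simpler proof of it in the literature. His proof starts from stable relative train tracks and the analysis of their Nielsen paths in [BH]. It also uses the inequality itself, the Dyer–Scott theorem, and the argument of [CT] that excludes exponential strata. It then brings the train track map into a normal form by sliding edges, and reads off the Dehn twist.

### What is new

The proof is new, and it needs neither the machinery above nor the normal form. It has two ingredients.

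1. **Deleting an edge (Lemma 1).** Cutting the Cayley tree at one edge cuts finitely many edges in the trees of the fixed subgroups. Iterating $\Phi$ keeps the number of these edges constant but drives them apart. The pigeonhole principle then isolates one of them. It follows that the graph of the fixed subgroups, with one edge deleted, is carried by a proper free factor system. Induction gives the inequality and, in the case of equality, an invariant free splitting.

2. **A tree of commuting automorphisms (Section 6).** In the case of equality, commutation among the elements of $\Phi$ defines a tree. The Dehn twist is read off from the action of $F$ on this tree.

Some ideas are borrowed. The graph $\Delta$ below is a variant of the Goldstein–Turner graph [GT]. Repetition of local data along a long segment is used by Cashen and Macura [CM] to find cut pairs for line patterns. The count in Proposition 4 is the usual one for an invariant simplicial tree, as in [GLL]. Lemma 3 plays the role of the results on powers in [M, §2]. Circuits in the commutation graph are excluded by Baumslag's big powers argument [B].

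### Results used without proof

A *free factor system* is the set of all conjugates of $A_1,\dots,A_l$, where $F=A_1*\dots*A_l*F'$ and each $A_j\neq1$. It is *proper* if it is not $\{F\}$. Its members are self-normalizing, and distinct members intersect trivially. It *carries* a family of subgroups if each nontrivial one lies in a member.

Besides basic Bass–Serre theory [Se], we use the following four classical facts, once each.

**(A) Relative form of Stallings' ends theorem** ([Sw]; in this form, [DD, Theorem III.8.5]). Let $W\subset F$ be infinite with infinite complement, and suppose that the symmetric difference $W\triangle Wg$ is finite for every $g\in F$. Then $F$ acts on a tree with trivial edge stabilizers and no global fixed point, in which a subgroup $L$ fixes a vertex whenever $W'L=W'$ for some $W'\subset F$ with $W\triangle W'$ finite. In particular, a proper free factor system carries all such $L$.

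**(B)** A finitely generated virtually free group acts on a tree, without inversions and with finite vertex stabilizers [KPS].

**(C)** Every family of subgroups of $F$ is carried by a unique smallest free factor system. This follows from the Kurosh subgroup theorem by intersecting systems; see [BFH, §2.6].

**(D)** The units of the group ring $\mathbb ZF$ are the elements $\pm g$ with $g\in F$ [H].

## 2. Notation

We allow $n=1$ for the sake of induction. Let $G=F\rtimes\langle t\rangle$, where $t$ has infinite order and acts by a representative of the given outer class. From now on $\Phi$ denotes the coset $Ft$, on which $F$ acts by conjugation. For $s\in G$, let $H_s$ be the centralizer of $s$ in $F$. When $n\ge2$, the elements of $\Phi$ correspond bijectively to the automorphisms in the outer class, the $F$-orbits are the similarity classes, and the groups $H_s$ are the fixed subgroups.

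Everything said about $(F,\Phi)$ also applies to the powers $(F,\Phi^p)$, where $\Phi^p=Ft^p$. It also applies to $(A,\Phi_A)$, where $A\ne1$ is a free factor normalized by some $s\in\Phi$. Here $\Phi_A=As$ is the set of elements of $\Phi$ that normalize $A$.

For $s,u\in\Phi$ write $s\approx u$ if $s^k=u^k$ for some $k\ge1$. Let $\overline\Phi$ be the $F$-set of equivalence classes. The stabilizer of the class $[s]$ is the periodic subgroup
$$P_s=\bigcup_{k\ge1}H_{s^k}.$$

**Graphs.** Extend $\bar r$ to graphs by summing over the fundamental groups of the components. Equivalently, $\bar r$ is the supremum of $-\chi$ over finite, possibly empty, subgraphs. Thus $\bar r$ is monotone, and deleting an edge lowers it by at most one.

A *core* is a nonempty finite graph in which every vertex has valence at least $2$ and no component is a circle. When $\bar r>0$, the supremum above may be taken over cores. The formula $-\chi=\sum_v(\tfrac12\operatorname{val}(v)-1)$ shows that a proper subgraph of a core has strictly smaller $\bar r$.

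Fix a Cayley tree $T$ of $F$. For a subgroup $A\le F$ and an $A$-set $X$ put
$$\rho_A(X)=\sum_{x\in A\backslash X}\bar r(\operatorname{Stab}_A x)=\bar r\big(A\backslash(X\times T)\big).$$
So $r(\Phi)=1+\rho_F(\Phi)$. Let $\Delta=F\backslash(\overline\Phi\times T)$, so that $\bar r(\Delta)=\rho_F(\overline\Phi)$.

**Fixed cores.** Let $\Sigma\subset\Delta$ be a core, and let $\Gamma\subset\overline\Phi\times T$ be its preimage. This is a forest on which $F$ acts freely with finite quotient. Each component of $\Gamma$ lies in some $\{[s]\}\times T$, and its stabilizer is a finitely generated nonabelian subgroup of $P_s$. Call $\Sigma$ *fixed* if, for every component, $s$ can be chosen to centralize this stabilizer.

Every core becomes fixed when $\Phi$ is replaced by a suitable power. Indeed, $[s]\mapsto[s^p]$ embeds $\overline\Phi$ equivariantly in $\overline{\Phi^p}$, and a finitely generated subgroup of $P_s$ is centralized by a power of $s$.

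## 3. Deleting an edge

**Lemma 1.** *Let $\Sigma$ be a fixed core, with preimage $\Gamma$. There is an edge $\varepsilon$ of $\Gamma$ such that a proper free factor system carries the stabilizers of all components of $\Gamma-F\varepsilon$.*

*Proof.* Since $\Sigma$ is fixed, we can assign to each $x\in\Gamma$ a representative $s_x\in\Phi$ of its first coordinate, constant on components, with $s_{gx}=gs_xg^{-1}$ for $g\in F$. Note that $t^ks_x^{-k}\in F$, and define
$$\alpha_k(x)=(t^ks_x^{-k})\,x\qquad(k\in\mathbb Z).$$
Then $\alpha_k(gx)=(t^kgt^{-k})\,\alpha_k(x)$ and $\alpha_k\alpha_l=\alpha_{k+l}$. So each $\alpha_k$ is an automorphism of the graph $\Gamma$.

For a set $D$ of vertices of $\Gamma$, let $\delta D$ be the set of edges with exactly one endpoint in $D$. For a vertex $v$ put $D_v=\{g\in F: gv\in D\}$. Call $D$ a *cut* if $D_u\triangle D_v$ is finite for all vertices $u,v$. Cuts are closed under Boolean operations. They are also preserved by $F$ and by the $\alpha_k$, since
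$$(gD)_v=gD_v,\qquad (\alpha_kD)_{\alpha_kv}=t^kD_vt^{-k}.$$

Let $\pi:\Gamma\to T$ be the projection. If $U$ is one of the two half-trees bounded by an edge $f$ of $T$, then the vertex set $\pi^{-1}U$ is a cut, because only finitely many translates of a segment $[\pi u,\pi v]$ contain $f$. We have $\delta(\pi^{-1}U)=\pi^{-1}(f)$, and this set is finite because it injects into the edge set of $\Sigma$.

We first find a cut $D$ such that $\delta D$ consists of one or two edges from a single $F$-orbit.

*Step 1: drive the edges apart.* Choose an edge $e$ of $T$ for which $\pi^{-1}(e)=\{\varepsilon_1,\dots,\varepsilon_N\}$ is nonempty. Let $S$ be the preimage of a half-tree bounded by $e$. If $N=1$, take $D=S$ and $\varepsilon=\varepsilon_1$, and go to Step 3.

Suppose $N\ge2$, and write $s_i=s_{\varepsilon_i}$. Since $\varepsilon_i=([s_i],e)$, the classes $[s_i]$ are distinct. The cut $\alpha_kS$ satisfies
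$$\delta(\alpha_kS)=\{\alpha_k\varepsilon_1,\dots,\alpha_k\varepsilon_N\}.$$
Let $y$ be the midpoint of $e$. The midpoint of $\pi(\alpha_k\varepsilon_i)$ is $y_i=t^ks_i^{-k}y$, and
$$d(y_i,y_j)=d(y,\;s_i^ks_j^{-k}y).$$
For $i\ne j$, the elements $s_i^ks_j^{-k}\in F$ are different for different $k$, since a repetition would give $s_i\approx s_j$. Hence $d(y_i,y_j)\to\infty$ as $k\to\infty$.

*Step 2: isolate one edge.* For each $k$, renumber so that $d(y_1,y_2)$ is the largest of these distances. Let $y_j'$ be the projection of $y_j$ to $[y_1,y_2]$. Maximality gives $d(y_j',y_j)\le d(y_j',y_1)$, so $d(y_1,y_j')\ge\frac12d(y_1,y_j)$. Therefore, by taking $k$ large, we obtain arbitrarily many edges $f$ of $T$ that contain no $y_j$ and separate $y_1$ from all of $y_2,\dots,y_N$.

Put $\varepsilon=\alpha_k\varepsilon_1$. For each such $f$, let $U_f$ be the half-tree bounded by $f$ that contains $y_1$. The cut $S_f=\alpha_kS\cap\pi^{-1}U_f$ satisfies
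$$\delta S_f=\{\varepsilon\}\sqcup B_f\quad\text{for some }B_f\subset\pi^{-1}(f).$$
There are only finitely many $F$-orbits of pairs $(f,B)$, where $f$ is an edge of $T$ and $B\subset\pi^{-1}(f)$. Their number does not depend on $k$. So for large $k$ there are two such edges $f\neq f'$ and an element $h\in F$ with $hf=f'$ and $hB_f=B_{f'}$. Then $h\neq1$, and the cut $D=S_{f'}\triangle hS_f$ has
$$\delta D=\{\varepsilon,h\varepsilon\}.$$

*Step 3: apply (A).* Every component of $\Gamma-\delta D$ is infinite. Indeed, all valences in the forest $\Gamma$ are at least $2$, so a finite component would be a path of valence-$2$ vertices joining two distinct edges of $F\varepsilon$. The corresponding component of $\Sigma$ would then be a circle.

Since $\delta D\neq\emptyset$, it follows that $D$ and its complement are infinite. There are finitely many orbits of vertices, and the sets $D_v$ differ from one another by finite sets. So each $D_v$ is infinite with infinite complement. Also $D_vg=D_{g^{-1}v}$ differs from $D_v$ by a finite set.

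Let $L$ be the stabilizer of the component of $\Gamma-F\varepsilon$ containing $v$. For $g\in F$ and $\ell\in L$, the vertices $gv$ and $g\ell v$ are joined by a path that avoids $\delta D$. Hence $D_vL=D_v$. Now (A) applies, with $W$ any one of the sets $D_v$. ∎

## 4. The inequality and an invariant splitting

**Proposition 2.**

(a) *$\rho_F(\overline\Phi)\le n-1$.*

(b) *Suppose some fixed core has $\bar r=n-1$. Then $F$ has a one-edge splitting, with trivial edge group and nontrivial vertex groups, such that the action on its Bass–Serre tree $Z$ extends to $G$. Each vertex of $Z$ is fixed by some element of $\Phi$.*

*Proof.* (a) We use induction on $n$, the case $n=1$ being trivial. It suffices to bound $\bar r(\Sigma)$ for a core $\Sigma\subset\Delta$. After passing to a power, we may assume that $\Sigma$ is fixed.

Take $\varepsilon$ as in Lemma 1, and put $\Gamma'=\Gamma-F\varepsilon$ and $\Sigma'=F\backslash\Gamma'$. By (C) there is a smallest free factor system $\mathcal A$ carrying the stabilizers of the components of $\Gamma'$. Write the corresponding decomposition as
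$$F=A_1*\dots*A_l*F',\qquad q=\operatorname{rk}F'.$$
The components of a core have rank at least $2$, so $\Sigma'$ is not a forest, and $l\geq1$. By Lemma 1 the system $\mathcal A$ is proper, so $l+q\ge2$.

Each component stabilizer is centralized by an element $s_x\in\Phi$, with $x$ in that component. So the family of these stabilizers is invariant under conjugation by $G$. By uniqueness, so is $\mathcal A$.

For $A\in\mathcal A$, let $\Gamma_A$ be the union of the components of $\Gamma'$ whose stabilizers are nontrivial subgroups of $A$. It is nonempty by minimality of $\mathcal A$. If $x\in\Gamma_A$, then the members $A$ and $s_xAs_x^{-1}$ of $\mathcal A$ intersect nontrivially, so $s_x\in\Phi_A$. Thus
$$\Gamma_A\subset\overline{\Phi_A}\times T.$$
The $\Gamma_A$ are disjoint, and the stabilizer of $\Gamma_A$ in $F$ is $A$. So the union of the noncontractible components of $\Sigma'$ is $\bigsqcup_jA_j\backslash\Gamma_{A_j}$. By induction,
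$$\bar r(\Sigma)-1\;\le\;\bar r(\Sigma')\;\le\;\sum_j\rho_{A_j}\big(\overline{\Phi_{A_j}}\big)\;\le\;\sum_j(\operatorname{rk}A_j-1)\;=\;n-l-q\;\le\;n-2 .$$

(b) Apply this argument to the given fixed core; no power is needed. Equality holds throughout, so $l+q=2$. Thus $F=A_1*A_2$, or $F$ is an HNN extension of $A_1$ over the trivial group. Let $Z$ be the Bass–Serre tree. Taking stabilizers identifies its vertex set with $\mathcal A$. The group $G$ acts on $\mathcal A$, and we saw that each $\Phi_A$ is nonempty. It remains to show that $t$ preserves adjacency.

Let $[v,w]$ be an edge. Since $Z$ is a tree with a single free orbit of edges, the kernel of the augmentation $\mathbb Z[\mathcal A]\to\mathbb Z$ is the free $\mathbb ZF$-module on $v-w$. As $t$ normalizes $F$, the element $tv-tw$ is also a free generator of this module. By (D), $tv-tw=\pm g(v-w)$ for some $g\in F$. So $\{tv,tw\}=\{gv,gw\}$, and $t$ permutes the edges. ∎

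We now pass from periodic subgroups to fixed subgroups.

**Lemma 3.** *We have $\rho_F(\Phi)\le\rho_F(\overline\Phi)$. If equality holds, then $[s]=\{s\}$ whenever $P_s$ is nonabelian.*

*Proof.* Regarding each class $[s]$ as a $P_s$-set, we have
$$\rho_F(\Phi)=\sum_{[s]\in F\backslash\overline\Phi}\rho_{P_s}([s]),\qquad \rho_F(\overline\Phi)=\sum_{[s]\in F\backslash\overline\Phi}\bar r(P_s).$$
The second sum is finite by Proposition 2. We compare the sums term by term. Put $P=P_s$. If $P$ is abelian, both terms vanish, so assume it is not.

The group $P$ is finitely generated, hence centralized by some $s^k$ with $k\geq1$. So $Q=P\langle s\rangle/\langle s^k\rangle$ contains $P$ as a normal subgroup of finite index. By (B), $Q$ acts on a tree $R$ on which $P$ acts freely. Replace $R$ by its minimal $P$-invariant subtree, which is $Q$-invariant. Then $P\backslash R$ is a connected core.

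Each $u\in[s]$ lies in $Ps$, since $us^{-1}$ commutes with a common power of $u$ and $s$. Its image in $Q$ has finite order, so its fixed subtree $R^u$ is nonempty. Distinct elements of $[s]$ differ by a nontrivial element of $P$, so their fixed subtrees are disjoint. In particular, the stabilizer of $R^u$ in $P$ is $H_u$.

Hence $P\backslash\bigsqcup_{u\in[s]}R^u$ is a subgraph of $P\backslash R$ with $\bar r=\rho_P([s])$. This gives $\rho_P([s])\le\bar r(P)$. If equality holds, the subgraph is the whole core, so $R=\bigsqcup_u R^u$. Since $R$ is connected, $[s]$ has one element. ∎

Proposition 2(a) and Lemma 3 prove that $r(\Phi)\le n$.

## 5. Chains of commuting elements

Call $\Phi$ *maximal* if $\rho_F(\Phi)=n-1$. In that case equality holds in Lemma 3, which has two consequences. First,

$$\text{if } s,u\in\Phi,\quad s\approx u,\quad\text{and } H_s \text{ is nonabelian, then } s=u.\tag{1}$$

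Second, $P_s=H_s$ whenever $P_s$ is nonabelian, so every core in $\Delta$ is fixed. As $\bar r(\Delta)=n-1$, Proposition 2(b) applies when $n\ge2$.

Put $\Phi^+=\{s\in\Phi: H_s\neq1\}$.

**Proposition 4.** *If $\Phi$ is maximal, then any two elements of $\Phi^+$ are joined by a finite chain in $\Phi^+$ whose consecutive terms commute.*

*Proof.* We use induction on $n$. If $n=1$ and $\Phi^+\neq\emptyset$, then $G$ is abelian.

Let $n\ge2$, and take the tree $Z$ of Proposition 2(b). For a vertex $v$, let $F_v$ be its stabilizer in $F$, and put
$$\Phi_v=\Phi_{F_v}=\{s\in\Phi: sv=v\},\qquad \Phi_v^+=\{s\in\Phi_v:H_s\cap F_v\ne1\}.$$
Since $F$ acts freely on edges, each edge is fixed pointwise by at most one element of $\Phi$.

An element $s\in\Phi^+$ cannot invert an edge, since $H_s$ would then stabilize that edge. So $s$ either fixes a vertex or translates along an axis. In the second case $H_s$ acts freely by translations on the axis, and is cyclic. Thus only elements that fix a vertex contribute to $\rho_F(\Phi)$.

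Let $Z^s$ be the fixed subtree of such an element. The group $F$ acts on the abstract disjoint union $\bigsqcup_sZ^s$, and the stabilizer of the component $Z^s$ is $H_s$. The quotient is a possibly disconnected graph of groups. Its vertices are the orbits of pairs $(s,v)$ with $s\in\Phi_v$, with vertex groups $H_s\cap F_v$. It has at most one edge, and the edge group is trivial. Therefore
$$n-1=\rho_F(\Phi)=\eta+\sum_{v}\rho_{F_v}(\Phi_v),$$
where $v$ runs over the one or two orbits of vertices of $Z$. Here $\eta=1$ if there is an edge and the groups at both its ends are nontrivial, and $\eta=0$ otherwise.

By Section 4, the sum is at most $\sum_v(\operatorname{rk}F_v-1)=n-2$. Hence every $\Phi_v$ is maximal and $\eta=1$. So each edge $e=[v,w]$ of $Z$ is fixed by a unique $\tau_e\in\Phi$, this element lies in $\Phi_v^+\cap\Phi_w^+$, and $H_{\tau_e}$ is nonabelian.

By induction, any two elements of one $\Phi_v^+$ are joined by a chain. Adjacent vertices share an element $\tau_e$, so the same holds for $\bigcup_v\Phi_v^+$. Now let $s\in\Phi^+$ be arbitrary.

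- If $s$ fixes an edge $e$, then $s=\tau_e$.
- If $s$ fixes exactly one vertex $v$, then $H_s\le F_v$, so $s\in\Phi_v^+$.
- Otherwise $s$ has an axis. Let $c$ generate $H_s$, and let $e$ be an edge of the axis. Some $s^kc^j$ with $k\geq1$ fixes the axis pointwise. Both $s^kc^j$ and $\tau_e^k$ lie in $Ft^k$ and fix $e$, so they are equal. Hence $(s\tau_es^{-1})^k=\tau_e^k$. By (1), $s$ commutes with $\tau_e$.

In each case $s$ is joined to $\bigcup_v\Phi_v^+$. ∎

## 6. The Dehn twist

Let $n\ge2$ and let $\Phi$ be maximal. Define a graph $Y$ with vertex set $\Phi^+$ by joining $s$ to $sc$ whenever $c\in H_s$ is nontrivial and not a proper power in $F$. This relation is symmetric, since $c^{-1}\in H_{sc}$.

**Lemma 5.** *The graph $Y$ is a tree.*

*Proof.* Suppose that distinct $s,u\in\Phi^+$ commute. Write $s^{-1}u=c^j$, where $j\geq1$ and $c$ is not a proper power. Roots in $F$ are unique, so $c\in H_s$. Thus $s,sc,\dots,sc^j=u$ is a path in $Y$. By Proposition 4, $Y$ is connected.

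Suppose that $s_0,s_1,\dots,s_m=s_0$ is a circuit. Write $s_i=s_{i-1}c_i$, so that $c_{i+1}\ne c_i^{-1}$. Since $c_i$ commutes with $s_{i-1}$, we have $s_i^k=s_{i-1}^kc_i^k$. Hence
$$c_1^kc_2^k\cdots c_m^k=1\quad\text{for all }k.$$
The elements $c_i^{-1}$ and $c_{i+1}$ are distinct and are not proper powers, so their positive powers converge to different ends of $T$. The cancellation between the reduced words for $c_i^k$ and $c_{i+1}^k$ is therefore bounded independently of $k$. The lengths of these words tend to infinity, so the product is nontrivial for large $k$. This is a contradiction. ∎

*End of the proof of the Theorem.* The group $F$ acts on $Y$ by conjugation. The stabilizer of a vertex $s$ is $H_s$, and the stabilizer of an edge $[s,sc]$ is $\langle c\rangle$. There are no inversions, because no nontrivial element of $F$ is conjugate to its inverse.

Pass to a minimal $F$-invariant subtree. Its quotient is finite, since $F$ is finitely generated. It contains every vertex with nonabelian stabilizer, since edge stabilizers are cyclic. Such vertices exist because $\rho_F(\Phi)>0$.

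A vertex $s$ with cyclic stabilizer $\langle c\rangle$ has only the two neighbours $sc^{\pm1}$. Erase all such vertices, merging their two edges. Each edge now has the form $[s,sc^j]$ with $j\neq0$, and has stabilizer $\langle c\rangle$. There are still no inversions. The quotient graph of groups $\mathcal G$ has the vertex and edge groups stated in the Theorem.

Bass–Serre theory describes $\mathcal G$ as follows. Each vertex $v$ has a lift $s_v$, and $\mathcal G_v=H_{s_v}$. Choose an orientation of each edge. For a chosen edge $e$ from $u$ to $v$, there is $g_e\in F$ such that $[s_u,\;g_es_vg_e^{-1}]$ is a lift of $e$. The group $\mathcal G_e$ is the stabilizer of this lift, $i_{\bar e}$ is the inclusion, and $i_e(a)=g_e^{-1}ag_e$. Let $\theta$ be the homomorphism from the path group to $F$ that is the inclusion on vertex groups and sends $x_e$ to $g_e$. It restricts to an isomorphism $\pi_1(\mathcal G,v_0)\to F$.

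The two endpoints of a lifted edge differ by an element of its stabilizer. So
$$z_e=s_u\,(g_es_vg_e^{-1})^{-1}$$
lies in the cyclic group $\mathcal G_e$. Put $z_{\bar e}=z_e^{-1}$, and let $\mathcal D$ be the Dehn twist defined by these elements. Then
$$\theta(\mathcal Dx_e)=g_e\,i_e(z_e)=z_eg_e=s_u\,\theta(x_e)\,s_v^{-1}.$$
Taking inverses gives the corresponding formula for $\bar e$. For $a\in\mathcal G_v$ we have $\theta(\mathcal Da)=a=s_v\,\theta(a)\,s_v^{-1}$. Along a loop these formulas telescope, giving
$$\theta(\mathcal D\gamma)=s_{v_0}\,\theta(\gamma)\,s_{v_0}^{-1}\qquad\text{for all }\gamma\in\pi_1(\mathcal G,v_0).$$
Conjugation by $s_{v_0}$ belongs to the given outer class. Hence $\mathcal D$ represents $\Phi$. ∎
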